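\documentclass[toc=bib,parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={(\roman*)}}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\Flag}{\mathrm{Flag}(\bR^n)}
\newcommand{\oFlag}{\mathrm{Flag}^+(\bR^n)}
\newcommand{\Farey}{\mathscr{F}_\infty}
\newcommand{\ltu}{\mathcal{L}}
\newcommand{\ltup}{\mathcal{L}^{>0}}
\newcommand{\ltun}{\mathcal{L}^{\geq 0}}
\newcommand{\ival}[2]{(\!(#1,#2)\!)}
\newcommand{\cycle}[3]{\overrightarrow{#1\,#2\,#3}}
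\newcommand{\minor}[3]{{#1}^{#2}_{#3}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}

\title{A short proof that positive representations are Schottky}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Burelle and Treib that the positive representations of a surface with boundary into $\PSL(n,\bR)$ are exactly the Schottky representations for the partial cyclic order on oriented flags. The main point is that a positive triple of flags has only one hyperconvex lift. The proof uses neither the eigenvalues of positive representations nor boundary maps defined on the whole circle, and it applies whether or not the Schottky intervals share endpoints.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sigma$ be a compact, connected, oriented surface with nonempty boundary and $\chi(\Sigma)<0$, and let $G=\PSL(n,\bR)$ with $n\geq 2$. Given a finite area hyperbolic structure on the interior of $\Sigma$, the lifts of the cusps form a countable subset $\Farey\subset\RP$, the \emph{Farey set}. Following Fock and Goncharov \cite{FG}, a representation $\pi_1(\Sigma)\to G$ is called \emph{positive} if there is an equivariant map from $\Farey$ to the flag variety which sends cyclically ordered tuples to positive tuples of flags. These representations are the counterparts, for surfaces with boundary, of the Hitchin representations of closed surface groups \cite{Hitchin,Labourie}.

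Burelle and Treib described positive representations by a finite amount of ping-pong data. In \cite{BTmax} they defined Schottky groups acting on any set with a partial cyclic order. In \cite{BT} they showed that hyperconvexity of triples is such an order on the space $\oFlag$ of complete oriented flags, and obtained the following result.

\begin{Thm}[{\cite[Theorem 1.1]{BT}}]\label{Thm:main}
Every positive representation $\rho\colon\pi_1(\Sigma)\to\PSL(n,\bR)$ has a Schottky presentation, in which the generators pair disjoint, cyclically ordered intervals of $\oFlag$. Conversely, every representation with such a presentation is positive.
\end{Thm}

\begin{Rem}
In the converse, the surface is obtained by gluing the sides of a polygon as prescribed by the order and the pairing of the intervals. Neighboring intervals may or may not have an endpoint in common. The assumption $\chi(\Sigma)<0$ means that there are at least two generators.
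\end{Rem}

The only earlier proof known to us is that of \cite[Section 4.2]{BT}, and it rests on three substantial results. To lift a positive map equivariantly to oriented flags, it uses two theorems of Fock and Goncharov: the eigenvalues of every $\rho(\gamma)$ are positive, and the positive map extends to the fixed points of all elements of $\pi_1(\Sigma)$. For the converse, which is written out for Schottky groups modeled on finite area surfaces, it uses the left-continuous boundary map on $\RP$ constructed in \cite{BTmax}. This in turn requires showing that the cyclic order is complete and proper.

The goal of this paper is to prove Theorem~\ref{Thm:main} without any of these results. We replace them by two facts about finite configurations:
\begin{itemize}
\item A positive triple of flags has \emph{exactly one} hyperconvex lift to oriented flags (Lemma~\ref{Lem:unique}). This is read off from one column of a matrix. A positive map therefore has exactly one increasing lift, and a unique lift is automatically equivariant.
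\item Two cycles glued along an edge form a cycle. Hence a Schottky presentation propagates from one ideal polygon to the vertices of all its translates (Lemma~\ref{Lem:extension}). These vertices already make up the Farey set.
\end{itemize}
Together they give a more precise statement, whose proof involves no limit of flags.

\begin{Thm}\label{Thm:bijection}
Let $\Gamma\subset\PSL(2,\bR)$ be a finite area model and $\rho\colon\Gamma\to\PSL(n,\bR)$ a representation. Then the Schottky presentations of $\rho$ on this model are in natural bijection with the $\rho$-equivariant positive maps $\Farey\to\Flag$.
\end{Thm}

All other models, including those whose intervals have disjoint closures, are reduced to this case by a monotone iteration (Proposition~\ref{Prop:gaps}). The only facts we assume are elementary linear algebra and the classical description of free Fuchsian groups by polygons. We do not revisit the Anosov property or the fundamental domains studied in \cite{BT}.

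Several ingredients have antecedents. The definitions, and the proof of transitivity from the semigroup of totally positive matrices, are those of \cite{BT}. Uniqueness of positive lifts was stated by Burelle and Kirk for tuples of isotropic flags in symplectic $\bR^4$ \cite[Section 5]{BK}. The conclusion of Lemma~\ref{Lem:extension} is noted for finite area models in \cite[Section 3.1]{BTmax}, as a first step towards the boundary map, and gluing positive configurations along edges goes back to \cite{FG}. The convergence argument in Proposition~\ref{Prop:gaps} is that of \cite[Section 7.4]{FG} and \cite[Section 3.2]{BT}. Flamm, Tholozan, Wang and Zhang \cite{FTWZ} compare positivity for Fuchsian groups of the first and second kinds in a much more general setting. Our contribution is to show that the two facts above can replace the results on eigenvalues and boundary maps.

\section{Preliminaries}

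\subsection{Partial cyclic orders}

\begin{Def}[\cite{Novak}]
A \emph{partial cyclic order} on a set $C$ is a ternary relation, written $\cycle abc$, with three properties:
\begin{itemize}
\item \emph{cyclicity}: $\cycle abc$ implies $\cycle bca$;
\item \emph{asymmetry}: $\cycle abc$ and $\cycle acb$ never both hold;
\item \emph{transitivity}: $\cycle abc$ and $\cycle acd$ imply $\cycle abd$.
\end{itemize}
\end{Def}

A map preserving the relation is \emph{increasing}. A tuple $(x_1,\dots,x_N)$ with $N\geq3$ is a \emph{cycle} if $\cycle{x_i}{x_j}{x_k}$ for all $i<j<k$; this is unaffected by rotating the tuple. We write $\ival ab=\{x\mid\cycle axb\}$ for the \emph{interval} from $a$ to $b$, and $-\ival ab=\ival ba$ for its \emph{opposite}. In the oriented circle $\RP$, the closure of $\ival ab$ is denoted by $[a,b]$.

\begin{Lem}\label{Lem:chain}
Let $N\geq2$. If $\cycle{p}{x_i}{x_{i+1}}$ for $1\leq i<N$, then $(p,x_1,\dots,x_N)$ is a cycle.
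\end{Lem}
\begin{proof}
Transitivity gives $\cycle p{x_i}{x_j}$ for $i<j$. For $i<j<k$ we then have $\cycle{x_j}{x_k}p$ and $\cycle{x_j}p{x_i}$ by cyclicity, and so $\cycle{x_j}{x_k}{x_i}$.
\end{proof}

\subsection{Schottky presentations}\label{sec:models}

We use the definition of \cite{BTmax,BT}, indexing the intervals by letters.

\begin{Def}
A \emph{model} consists of a set of letters $S=\{A_1^{\pm1},\dots,A_g^{\pm1}\}\subset\PSL(2,\bR)$, $g\geq2$, and of $2g$ pairwise disjoint nonempty intervals $I_s=\ival{a_s}{b_s}\subset\RP$ such that
\[ s\,b_{s^{-1}}=a_s \qquad\text{for all } s\in S. \]
We denote by $V$ the set of endpoints of these intervals and by $\Gamma$ the group generated by $S$.
\end{Def}

The conditions for $s$ and $s^{-1}$ together say that $s(-I_{s^{-1}})=I_s$. By ping-pong, $A_1,\dots,A_g$ is a free basis of $\Gamma$. The positions of the intervals define a cyclic order on $S$.

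\begin{Def}
Let $\rho$ be a representation of $\Gamma$ into a group which acts on $C$ preserving a partial cyclic order. A \emph{Schottky presentation} of $\rho$ is an increasing map $\xi_0\colon V\to C$ such that
\begin{equation}\label{eq:pairing}
\rho(s)\,\xi_0(b_{s^{-1}})=\xi_0(a_s)\qquad\text{for all } s\in S.
\end{equation}
\end{Def}

The \emph{Schottky intervals} $J_s=\ival{\xi_0(a_s)}{\xi_0(b_s)}$ then satisfy $\rho(s)(-J_{s^{-1}})=J_s$. They are automatically disjoint. Indeed, by Lemma~\ref{Lem:chain} with $p=\xi_0(a_s)$, inserting a point of $J_s$ between the consecutive terms $\xi_0(a_s)$ and $\xi_0(b_s)$ of the cycle $\xi_0(V)$ yields a cycle. Thus $J_s\subset -J_t$ for $t\neq s$, and $-J_t$ misses $J_t$ by asymmetry.

We say that a model has \emph{finite area} if the geodesics joining $a_s$ to $b_s$ are the sides of an ideal polygon which is a fundamental domain for $\Gamma$. The orbit $\Gamma V$ is then the Farey set $\Farey$ of the surface $\Gamma\backslash\mathbb H^2$. We need two classical facts.
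\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The holonomy group of a complete, finite area hyperbolic structure on the interior of $\Sigma$ is the group of a finite area model. To obtain the polygon, cut the surface into a disk along disjoint geodesics running between cusps.
\item\label{F2} For every model, there is a finite area model whose letters have the same cyclic order. To obtain it, label the sides of a regular ideal $2g$-gon by $S$ and glue side $s^{-1}$ to side $s$, midpoint to midpoint, so as to get an oriented surface. The gluing maps match up a rotationally symmetric family of horocycles at the vertices. Under this condition, Poincar\'e's polygon theorem \cite{Maskit} says that the polygon is a fundamental domain for the group they generate.
\end{enumerate}
In \ref{F2} we identify the two free groups letter by letter. This identifies the group of any model with the fundamental group of a surface, the one meant in the converse part of Theorem~\ref{Thm:main}.

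\subsection{Total positivity}

For strictly increasing multiindices $\bi=(i_1,\dots,i_r)$ and $\bj=(j_1,\dots,j_r)$, let $\minor M\bi\bj$ be the minor of $M$ with rows $\bi$ and columns $\bj$. The empty minor equals $1$. Write $\bi\geq\bj$ if $i_l\geq j_l$ for all $l$. If $M$ is lower triangular, then $\minor M\bi\bj=0$ unless $\bi\geq\bj$, and we call $M$ \emph{totally positive} if $\minor M\bi\bj>0$ whenever $\bi\geq\bj$.

Let $\ltu$ be the group of unipotent lower triangular $n\times n$ matrices, $\ltup$ the set of its totally positive elements, and $\ltun$ the closed set of its elements with no negative minor. For $u,v\in\ltu$, put
\[ u\prec v\iff u^{-1}v\in\ltup,\qquad\qquad u\preceq v\iff u^{-1}v\in\ltun. \]
Principal minors of elements of $\ltu$ equal $1$, so for $u,v\in\ltun$ the Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
\minor{(uv)}\bi\bj=\sum_\bk\minor u\bi\bk\,\minor v\bk\bj\ \geq\ \max\big(\minor u\bi\bj,\minor v\bi\bj\big).
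\end{equation}
Hence $uv$ lies in $\ltun$, and it lies in $\ltup$ as soon as one factor does. In particular $\prec$ is transitive, and $u\preceq v\prec v'\preceq u'$ implies $u\prec u'$. Since $1\notin\ltup$, the relation $\prec$ is a strict partial order.

The next criterion is due to Cryer \cite{Cryer}; see also \cite[Theorem 2.8]{Pinkus}. For completeness we include a proof by Neville elimination (compare \cite{GP}).

\begin{Lem}\label{Lem:criterion}
A lower triangular $n\times n$ matrix $M$ is totally positive if and only if $\minor M{i+1\ldots i+j}{1\ldots j}>0$ for all $i,j\geq0$ with $i+j\leq n$.
\end{Lem}
\begin{proof}
The condition is clearly necessary. We prove sufficiency by induction on the size of $M$, size one being trivial. The first column of $M$ is positive, so after rescaling the rows we may assume that it consists of ones. Replacing each row but the first by its difference with the preceding row of $M$ gives
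\[ D=\begin{pmatrix}1&0\\0&N\end{pmatrix} \]
with $N$ lower triangular. The same operation inside a minor shows that
\[ \minor N{i+1\ldots i+j}{1\ldots j}=\minor M{i+1\ldots i+j+1}{1\ldots j+1}>0\qquad(i+j\leq n-1), \]
so $N$ is totally positive. Therefore all minors of $D$ are nonnegative, and $\minor D\bk\bj>0$ if $\bk\geq\bj$ and $k_1=j_1$.

Row $i$ of $M$ is the sum of the first $i$ rows of $D$. Taking differences of consecutive rows in $\minor M\bi\bj$ and expanding by multilinearity, we get
\[ \minor M\bi\bj=\sum_{k_1\leq i_1<k_2\leq i_2<\dots<k_r\leq i_r}\minor D\bk\bj. \]
If $\bi\geq\bj$, the term with $\bk=(j_1,i_2,\dots,i_r)$ is positive.
\end{proof}

\subsection{Flags and oriented flags}

Let $B\subset G$ be the upper triangular subgroup, and $B_0$ its identity component, whose elements are represented by upper triangular matrices with positive diagonal. The spaces of \emph{flags} and of \emph{oriented flags} are
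\[ \Flag=G/B,\qquad\oFlag=G/B_0, \]
and $\pi\colon\oFlag\to\Flag$ is the projection. We regard $\ltu$ as a subgroup of $G$. As $\ltu\cap B=\{1\}$, an element $u\in\ltu$ is determined by $uB$, and a fortiori by $uB_0$.

Let $w_0$ be the matrix with columns $e_n,-e_{n-1},e_{n-2},\dots$. The signs are chosen so that its lower left $k\times k$ block has determinant $1$ for every $k$. Since $w_0^{-1}\ltu w_0$ consists of unipotent upper triangular matrices, $\ltu$ fixes the oriented flag $F_{w_0}=w_0B_0$.

\begin{Def}[\cite{FG}, with the conventions of \cite{BT}]\label{Def:positive}
A tuple of $N\geq3$ flags is \emph{positive} if it equals
\[ h\cdot(u_1B,\dots,u_{N-1}B,w_0B) \]
for some $h\in G$ and some $1=u_1\prec u_2\prec\dots\prec u_{N-1}$ in $\ltu$. A map from a subset of $\RP$ to $\Flag$ is \emph{positive} if it sends cycles to positive tuples. A representation $\rho\colon\pi_1(\Sigma)\to G$ is \emph{positive} if there is a $\rho$-equivariant positive map $\Farey\to\Flag$.
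\end{Def}

\section{Hyperconvexity and positivity}

\subsection{The partial cyclic order}

For $X,Y,Z\in\SL(n,\bR)$ and $i,j,k\geq0$ with $i+j+k=n$, let $\Delta_{ijk}(X,Y,Z)$ be the determinant formed by the first $i$ columns of $X$, the first $j$ columns of $Y$ and the first $k$ columns of $Z$, in that order. The following is \cite[Definition 3.1]{BT}, written with matrices.

\begin{Def}
A triple $(F_1,F_2,F_3)$ of oriented flags is \emph{hyperconvex}, written $\cycle{F_1}{F_2}{F_3}$, if it has representatives $X,Y,Z\in\SL(n,\bR)$ for which all the $\Delta_{ijk}(X,Y,Z)$ are positive.
\end{Def}

This relation is $G$-invariant. It is therefore enough to understand it when one flag is $F_{w_0}$ (compare \cite[Lemma 3.2]{BT}).

\begin{Lem}\label{Lem:chart}
We have $\cycle{F_1}{F_2}{F_{w_0}}$ if and only if $F_1=uB_0$ and $F_2=vB_0$ with $u,v\in\ltu$ and $u\prec v$.
\end{Lem}
\begin{proof}
The signs of the $\Delta_{ijk}$ do not change if one argument is multiplied on the right by an upper triangular matrix with positive diagonal or, for even $n$, if all three are negated. So if $X,Y,Z$ witness $\cycle{F_1}{F_2}{F_{w_0}}$, we may take $Z=w_0$. The numbers $\Delta_{i,0,n-i}$ and $\Delta_{0,i,n-i}$ are then the leading principal minors of $X$ and $Y$. As they are positive, Gaussian elimination on columns allows us to take $X=u$ and $Y=v$ in $\ltu$.

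For arbitrary $u,v\in\ltu$, the matrix $u^{-1}w_0$ is $w_0$ times a unipotent upper triangular matrix, so
\[ \Delta_{ijk}(u,v,w_0)=\Delta_{ijk}(1,u^{-1}v,w_0)=\minor{(u^{-1}v)}{i+1\ldots i+j}{1\ldots j}. \]
By Lemma~\ref{Lem:criterion}, these numbers are all positive exactly when $u\prec v$.
\end{proof}

\begin{Prop}\label{Prop:PCO}
Hyperconvexity is a partial cyclic order on $\oFlag$. Its cycles are the tuples
\[ h\cdot(u_1B_0,\dots,u_{N-1}B_0,w_0B_0),\qquad h\in G,\quad 1=u_1\prec u_2\prec\dots\prec u_{N-1}. \]
In particular, the positive tuples of flags are exactly the projections of cycles.
\end{Prop}
\begin{proof}
The matrix $(-1)^{n-1}X$ represents the same oriented flag as $X$, and
\[ \Delta_{jki}\big(Y,Z,(-1)^{n-1}X\big)=(-1)^{i(n-i)+i(n-1)}\Delta_{ijk}(X,Y,Z)=\Delta_{ijk}(X,Y,Z). \]
This proves cyclicity. In the other two axioms we may move the first flag to $F_{w_0}$. By cyclicity and Lemma~\ref{Lem:chart}, they then say that $\prec$ is asymmetric and transitive.

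The displayed tuples are cycles by Lemmas~\ref{Lem:chart} and~\ref{Lem:chain}. Conversely, given a cycle, move its last flag to $F_{w_0}$. By Lemma~\ref{Lem:chart} the other flags become $u_iB_0$ with $u_1\prec\dots\prec u_{N-1}$, and it remains to translate by $u_1^{-1}$.
\end{proof}

\subsection{Uniqueness of lifts}

The next lemma is the heart of the argument.

\begin{Lem}\label{Lem:unique}
Two hyperconvex triples with the same projection to $\Flag$ are equal.
\end{Lem}
\begin{proof}
Write the triples as $h\cdot(B_0,uB_0,w_0B_0)$ and $h'\cdot(B_0,vB_0,w_0B_0)$ with $u,v\in\ltup$. The element $d=h'^{-1}h$ fixes $B$ and $w_0B$, so it is represented by a diagonal matrix, with entries $d_1,\dots,d_n$. From $vB=duB=dud^{-1}B$ we get $v=dud^{-1}$. Comparing first columns,
\[ d_i/d_1=v_{i1}/u_{i1}>0\qquad\text{for all } i. \]
Thus $d$ has a representative with positive diagonal entries. Consequently it fixes $B_0$ and $w_0B_0$, and $duB_0=vdB_0=vB_0$.
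\end{proof}

\begin{Prop}\label{Prop:lift}
Let $\Lambda\subset\RP$ have at least three points. Then $\xi\mapsto\pi\circ\xi$ is a bijection from increasing maps $\Lambda\to\oFlag$ to positive maps $\Lambda\to\Flag$. If $\Lambda$ is invariant under a group $\Gamma\subset\PSL(2,\bR)$ and $\rho\colon\Gamma\to G$ is a representation, then $\xi$ is $\rho$-equivariant if and only if $\pi\circ\xi$ is.
\end{Prop}
\begin{proof}
By Proposition~\ref{Prop:PCO}, increasing maps project to positive maps, and a positive map $\beta$ has an increasing lift over every finite subset of $\Lambda$ with at least three points. By Lemma~\ref{Lem:unique} each of these lifts is unique. Any two of them are therefore restrictions of the lift over the union of their domains. So they fit together into an increasing lift $\xi$ of $\beta$, and there is no other.

If $\beta$ is equivariant and $\gamma\in\Gamma$, then $\rho(\gamma)^{-1}\circ\xi\circ\gamma$ is also an increasing lift of $\beta$, hence equals $\xi$. The converse holds because $\pi$ is $G$-equivariant.
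\end{proof}

\begin{Rem}
In \cite{BT}, the lift is propagated from one base flag by means of a condition on pairs, oriented transversality. Pairs determine orientations only relative to one another, which is why equivariance needs a separate argument there. Triples determine them outright.
\end{Rem}

\section{Schottky groups}

\subsection{Finite area models}

We first extend a Schottky presentation to the orbit of $V$. This step works for any model and any partially cyclically ordered set $C$.

\begin{Lem}\label{Lem:extension}
If $\xi_0\colon V\to C$ is a Schottky presentation of $\rho$, then the formula $\xi(\gamma v)=\rho(\gamma)\xi_0(v)$ defines an equivariant increasing map $\xi\colon\Gamma V\to C$.
\end{Lem}
\begin{proof}
We begin with the usual ping-pong observation:
\begin{equation}\label{eq:pingpong}
\gamma V\cap I_s=\emptyset\quad\text{unless the reduced word of $\gamma$ starts with $s$.}
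\end{equation}
This is clear for $\gamma=1$. If $\gamma=t\gamma'$ is reduced, with $t\in S$, then $\gamma'V$ misses $I_{t^{-1}}$ by induction. Hence $\gamma V\subset[a_t,b_t]$, which misses $I_s$ for $s\neq t$.

Now list the elements of $\Gamma$ by nondecreasing word length and, starting from $V$, add the translates $\gamma V$ one at a time. Let $\gamma=\delta s$ be reduced, with $s\in S$, and suppose that $\xi$ is well defined and increasing on the union $W$ of the earlier translates. Both $W$ and $\gamma V$ contain the points
\[ p=\delta a_s=\gamma b_{s^{-1}},\qquad q=\delta b_s=\gamma a_{s^{-1}}, \]
and $\gamma V\subset\delta[a_s,b_s]=[p,q]$. If $\eta$ precedes $\gamma$ in the list, then $\delta^{-1}\eta$ does not start with $s$, since otherwise the reduced word of $\eta$ would start with $\gamma$. By \eqref{eq:pingpong}, $\eta V$ misses $\delta I_s$. Thus $W\subset[q,p]$.

It follows that $W\cap\gamma V=\{p,q\}$. At these two points the old and new values of $\xi$ agree, by \eqref{eq:pairing} applied to $s$ and $s^{-1}$. Finally, list $W\cup\gamma V$ in cyclic order as $p,x_1,\dots,x_N$. Since $q$ is among the $x_i$, each triple $(p,x_i,x_{i+1})$ lies in $\gamma V$ or in $W$, and $\xi$ is increasing on each of these sets. By Lemma~\ref{Lem:chain}, it is increasing on their union.
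\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:bijection}]
Here $\Gamma V=\Farey$. An equivariant increasing map $\Farey\to\oFlag$ is determined by its restriction to $V$, which is a Schottky presentation. By Lemma~\ref{Lem:extension}, every Schottky presentation arises in this way. By Proposition~\ref{Prop:lift}, composition with $\pi$ identifies these maps with the equivariant positive maps $\Farey\to\Flag$.
\end{proof}

Together with \ref{F1}, this gives the equivalence which is proved in \cite[Section 4.2]{BT}.

\begin{Cor}\label{Cor:finite}
A representation $\pi_1(\Sigma)\to\PSL(n,\bR)$ is positive if and only if it has a Schottky presentation in $\oFlag$ on a finite area model of $\Sigma$.
\end{Cor}

\subsection{Arbitrary models}

To obtain the converse for every Schottky group, we slide the endpoints of the intervals until neighbors touch.

\begin{Prop}\label{Prop:gaps}
If $\rho\colon\Gamma\to G$ has a Schottky presentation in $\oFlag$ on some model, then it has one on the finite area model given by \ref{F2}.
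\end{Prop}
\begin{proof}
Let $\sigma(s)$ be the letter following $s^{-1}$ in the cyclic order of $S$. In the finite area model, the interval labeled $s^{-1}$ ends where the interval labeled $\sigma(s)$ begins. By \eqref{eq:pairing}, we therefore need a cycle of oriented flags $(F_s)_{s\in S}$, ordered like $S$, such that
\begin{equation}\label{eq:fixed}
F_s=\rho(s)F_{\sigma(s)}\qquad\text{for all } s\in S.
\end{equation}

We work in the given model, and let $\xi\colon\Gamma V\to\oFlag$ be the map from Lemma~\ref{Lem:extension}. Put $c_s=s\,b_{\sigma(s)}$ and $K_s=[a_s,c_s]$. The letter $s$ maps $[b_{s^{-1}},a_{s^{-1}}]$ onto $[a_s,b_s]$, and the former arc contains $2g-1\geq3$ intervals of the model, of which $I_{\sigma(s)}$ comes first. Hence $K_s$ is a proper initial subarc of $[a_s,b_s]$, the interval $\ival{c_s}{b_s}$ meets $\Gamma V$, and
\[ sK_{\sigma(s)}\subset s[a_{\sigma(s)},b_{\sigma(s)}]\subset K_s. \]
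In particular, the arcs $K_s$ are pairwise disjoint, and some point $p\in\Gamma V$ lies in none of them. Order $\RP-\{p\}$ linearly by setting $x<y$ if $\cycle pxy$. Define points of $K_s\cap\Gamma V$ by
\[ x_s^0=a_s,\qquad x_s^{k+1}=s\,x^k_{\sigma(s)}. \]
Since $a_s$ is the least point of $K_s$ and $s\colon K_{\sigma(s)}\to K_s$ preserves the order, induction on $k$ gives $x_s^k\leq x_s^{k+1}$ for all $s$.

After conjugating $\rho$ and translating $\xi$, we may assume that $\xi(p)=F_{w_0}$. By Lemma~\ref{Lem:chart}, on $\Gamma V-\{p\}$ we can write $\xi(x)=u(x)B_0$, where $u(x)\in\ltu$ and $u(x)\prec u(y)$ for $x<y$. By \eqref{eq:CB}, the entries of $u(a_s)^{-1}u(x_s^k)\in\ltun$ are nondecreasing in $k$ and bounded by those of $u(a_s)^{-1}u(c_s)$. So $u(x_s^k)$ converges to some $z_s\in\ltu$, and $u(a_s)\preceq z_s\preceq u(c_s)$ because $\ltun$ is closed. If $K_s$ comes before $K_t$, then
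\[ z_s\preceq u(c_s)\prec u(a_t)\preceq z_t, \]
and so $z_s\prec z_t$. By Lemmas~\ref{Lem:chart} and~\ref{Lem:chain}, the flags $F_s=z_sB_0$ form a cycle ordered like $S$. Letting $k\to\infty$ in $\xi(x_s^{k+1})=\rho(s)\xi(x^k_{\sigma(s)})$ gives \eqref{eq:fixed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
A positive representation has a Schottky presentation by Corollary~\ref{Cor:finite}, and we saw in Section~\ref{sec:models} that its intervals are disjoint. Conversely, a representation with a Schottky presentation has one on a finite area model by Proposition~\ref{Prop:gaps}, and so it is positive by Theorem~\ref{Thm:bijection}.
\end{proof}

\begin{thebibliography}{FTWZ26}

\bibitem[BK21]{BK}
J.-P. Burelle and R. Kirk.
\newblock Piecewise circular curves and positivity.
\newblock arXiv:2108.08680, 2021.

\bibitem[BT18]{BTmax}
J.-P. Burelle and N. Treib.
\newblock Schottky groups and maximal representations.
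\newblock \emph{Geom. Dedicata} 195 (2018), 215--239. Numbering as in arXiv:1609.04560.

\bibitem[BT22]{BT}
J.-P. Burelle and N. Treib.
\newblock Schottky presentations of positive representations.
\newblock \emph{Math. Ann.} 382 (2022), 1705--1744. All references and comparisons are to the 2018 version, arXiv:1807.05286.

\bibitem[Cry73]{Cryer}
C. W. Cryer.
\newblock The $LU$-factorization of totally positive matrices.
\newblock \emph{Linear Algebra Appl.} 7 (1973), 83--92.

\bibitem[FG06]{FG}
V. Fock and A. Goncharov.
\newblock Moduli spaces of local systems and higher Teichm\"uller theory.
\newblock \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 103 (2006), 1--211.

\bibitem[FTWZ26]{FTWZ}
X. Flamm, N. Tholozan, T. Wang and T. Zhang.
\newblock Positive representations over real closed fields.
\newblock arXiv:2601.05102, 2026.

\bibitem[GP92]{GP}
M. Gasca and J. M. Pe\~na.
\newblock Total positivity and Neville elimination.
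\newblock \emph{Linear Algebra Appl.} 165 (1992), 25--44.

\bibitem[Hit92]{Hitchin}
N. J. Hitchin.
\newblock Lie groups and Teichm\"uller space.
\newblock \emph{Topology} 31 (1992), 449--473.

\bibitem[Lab06]{Labourie}
F. Labourie.
\newblock Anosov flows, surface groups and curves in projective space.
\newblock \emph{Invent. Math.} 165 (2006), 51--114.

\bibitem[Mas71]{Maskit}
B. Maskit.
\newblock On Poincar\'e's theorem for fundamental polygons.
\newblock \emph{Adv. Math.} 7 (1971), 219--230.

\bibitem[Nov82]{Novak}
V. Nov\'ak.
\newblock Cyclically ordered sets.
\newblock \emph{Czechoslovak Math. J.} 32 (1982), 460--473.

\bibitem[Pin10]{Pinkus}
A. Pinkus.
\newblock \emph{Totally Positive Matrices}.
\newblock Cambridge Tracts in Mathematics 181, Cambridge University Press, 2010.

\end{thebibliography}
\end{document}
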